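\documentclass[hidelinks]{article}
\usepackage{hyperref}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Inf}{\mathrm{Inf}}

\title{A short proof of the threshold bound for Picker-Chooser games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Nenadov recently proved that $b(\cF) \ge (128 p_c(\cF))^{-1}$ for every non-trivial increasing property $\cF$, where $b(\cF)$ is the threshold-bias of the Picker-Chooser game and $p_c(\cF)$ is the probabilistic threshold. We give a short, self-contained proof, which also replaces $128$ by $16$. Picker's move is found by greedily maximising a single set function that extends influence from elements to sets.
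\end{abstract}

\section{Introduction}

In many positional games, the outcome of perfect play can be predicted from the outcome of random play. This phenomenon goes by the name of ``probabilistic intuition'', and the books \cite{beck08book,hefetz14book} contain numerous instances of it. This note concerns a class of games in which one direction of the prediction holds in complete generality.

Beck's \emph{Picker-Chooser} game \cite{beck02picker}, also called the \emph{Waiter-Client} game, is specified by a finite set $X$, a family $\cF \subseteq 2^X$ and a positive integer $b$, the \emph{bias}. As long as at least $b$ elements of $X$ have not yet been offered, Picker offers $b$ of them; Chooser keeps one, and the others are thrown away. Picker wins if the final set $S$ of elements kept by Chooser belongs to $\cF$.

We take $\cF$ to be \emph{increasing} (closed under taking supersets) and \emph{non-trivial} (it contains $X$ but not $\emptyset$). Picker then wins with bias $1$ and loses with any bias above $|X|$. The largest bias with which Picker has a winning strategy is the \emph{threshold-bias} $b(\cF)$. On the random side, let $\mu_p(\cF)$ be the probability that $\cF$ contains the random set formed by including each element of $X$ independently with probability $p$. This increases strictly and continuously from $0$ to $1$ on $[0,1]$, and the \emph{threshold} $p_c(\cF)$ is the point where it equals $1/2$.

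Nenadov \cite[Theorem 1.1]{nenadov26thresholds} proved that $b(\cF) \ge (128 p_c(\cF))^{-1}$. We give a simpler proof of this theorem, in the following slightly stronger form.

\begin{theorem} \label{thm:main}
    Every non-trivial increasing family $\cF$ of subsets of a finite set satisfies $\mu_p(\cF) \le 4 p\, b(\cF)$ for all $0 < p \le (16\, b(\cF))^{-1}$. In particular,
    $$
        b(\cF) > (16 p_c(\cF))^{-1}.
    $$
\end{theorem}

\paragraph{Earlier work.} Bednarska-Bzd{\k{e}}ga, Hefetz and {\L}uczak \cite{bednarska16picker} showed that Picker wins with bias at most $(1-\alpha)|X|/k$ if all but an $\alpha^k$-fraction of the $k$-subsets of $X$ are winning. Their criterion applies to arbitrary families, but asks for an exponentially small failure probability. For the property of containing a fixed graph, the order of $b(\cF)$ was determined for trees and cliques in \cite{bednarska16picker}, and in general by Nenadov \cite{nenadov23probabilistic}. The general theorem of \cite{nenadov26thresholds} recovers these lower bounds, and is applied there to powers of Hamilton cycles and to perfect matchings in hypergraphs. We know of no other earlier proof of it.

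\subsection{Further remarks}

\paragraph{Comparison with Nenadov's proof.} The outline of the strategy comes from \cite{nenadov26thresholds}. Picker tracks the probability that a random set of unoffered elements completes $S$ to a member of $\cF$, adjusts $p$ in each round, and uses influences to find an offer to which no reply lowers this probability. The difficulty is to show that such an offer exists. This is our Lemma \ref{lemma:main}, whose statement is implicit, with other constants, in the proof of \cite[Lemma 3.1]{nenadov26thresholds}.

In \cite{nenadov26thresholds} the offer is built in several stages. The Poincar\'e inequality and a weighted pigeonhole argument produce many elements of comparable influence. An exponential moment bound, random sampling and a deletion step then select $b$ of them that interfere little with each other. Finally, the gain from the chosen element and the loss from the discarded ones are estimated separately and compared.

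What is new here is a set function $\phi$ whose increments measure the gain minus the loss exactly, up to a positive factor. No reply to a maximiser of $\phi$ can therefore hurt Picker, and there is no need to equalise influences, to sample, or to weigh gains against losses. It remains only to find a large maximiser, which takes a union bound and Markov's inequality.

\paragraph{Optimality.} The first bound in Theorem \ref{thm:main} is tight up to the factor $4$: if $|X| = b$ and $\cF$ consists of all non-empty sets, then $b(\cF) = b$ and $\mu_p(\cF) \sim bp$ as $p \to 0$. Nenadov \cite{nenadov26thresholds} conjectures that, up to the constant, $p_c(\cF)$ in the second bound can be replaced by the expectation-threshold. We do not address this conjecture.

\section{Preliminaries}

Let $U$ be a finite set and $f : 2^U \to \{0,1\}$ an increasing function. Let $\xi \subseteq U$ contain each element independently with probability $p \in (0,1)$, and let $\xi_j$ be the indicator of $j \in \xi$. We write $\mu_p(f) = \E[f(\xi)]$, which is a polynomial in $p$ with constant term $f(\emptyset)$. We abbreviate $A \cup \{j\}$ and $A \setminus \{j\}$ to $A + j$ and $A - j$.

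\paragraph{Influence.} For $j \in U$, let $P_j$ be the event that $f(\xi + j) - f(\xi - j) = 1$. The \emph{influence} of $j$ is $\Inf_j(f) = \Pr[P_j]$, and the \emph{total influence} is $I_p(f) = \sum_{j \in U} \Inf_j(f)$. The Margulis-Russo formula \cite{margulis74,russo81} says that
\begin{equation} \label{eq:russo}
    \frac{d}{dp}\, \mu_p(f) = I_p(f).
\end{equation}
This is the chain rule: if each element $j$ is given its own probability $p_j$, then $\E[f(\xi)]$ is an affine function of $p_j$ with slope $\Pr[P_j]$.

\paragraph{Good sets.} Call a set $Q \subseteq U$ \emph{good} (for $f$ and $p$) if
$$
    \E\bigl[ f(\xi) \mid \xi \cap Q = \{j\} \bigr] \ge \mu_p(f) \qquad \text{for every } j \in Q.
$$
The left-hand side equals $\E[f((\xi \setminus Q) + j)]$, which cannot decrease when $Q$ shrinks. Hence subsets of good sets are good.

\section{Proof}

Picker's moves are supplied by the next lemma.

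\begin{lemma} \label{lemma:main}
    Let $f : 2^U \to \{0,1\}$ be increasing, let $b$ be a positive integer, and let $0 < p \le (16b)^{-1}$. If $I_p(f) > 4b$, then there is a good set of size $b + 1$.
\end{lemma}

We shall cut $U$ into blocks, each maximising a function $\phi$ among the sets of elements not yet used. Maximality is used in both directions. Removing an element from a block does not increase $\phi$, and this says that the block is good. Adding an element from a later block does not increase $\phi$ either, and if all blocks are small, this bounds the influence of that element.

\begin{proof}[Proof of Lemma \ref{lemma:main}]
    Suppose there is no good set of size $b+1$, so that every good set has at most $b$ elements. We show that $I_p(f) \le 4b$. Write $\mu = \mu_p(f)$. For $Q \subseteq U$, let $M_Q$ be the event that $\xi \cap Q = \emptyset$, and define
    $$
        \phi(Q) = \frac{\E\bigl[ (\mu - f(\xi))\, \one_{M_Q} \bigr]}{p(1-p)}.
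    $$
    For $j \notin Q$ we have
    \begin{equation} \label{eq:increment}
        \phi(Q + j) - \phi(Q) = \frac{\E\bigl[ (f(\xi) - \mu)\, \one_{M_Q}\, \xi_j \bigr]}{p(1-p)} = \Pr[P_j \cap M_Q] - p\, \phi(Q).
    \end{equation}
    The first equality holds because $\one_{M_{Q+j}} = \one_{M_Q}(1 - \xi_j)$. For the second, write $\xi_j = (\xi_j - p) + p$ and note that averaging $(f(\xi) - \mu)(\xi_j - p)$ over $\xi_j$ alone gives $p(1-p)\one_{P_j}$. Starting from $\phi(\emptyset) = 0$ and adding one element at a time, we deduce from \eqref{eq:increment} that
    \begin{equation} \label{eq:bounds}
        0 \le \phi(Q) \le \sum_{j \in Q} \Inf_j(f).
    \end{equation}

    Partition $U$ into blocks $Q_1, \ldots, Q_m$ by letting $Q_s$ maximise $\phi$ among the non-empty subsets of $U \setminus (Q_1 \cup \dots \cup Q_{s-1})$. Then $\phi(Q_1) \ge \dots \ge \phi(Q_m) \ge 0 = \phi(\emptyset)$. For every $j \in Q_s$ we have $\phi(Q_s) \ge \phi(Q_s - j)$, so the first equality in \eqref{eq:increment} gives $\E[(f(\xi) - \mu) \one_{\xi \cap Q_s = \{j\}}] \ge 0$. Thus each block is good, and so has at most $b$ elements. If instead $j$ lies in a block after $Q_s$, then $\phi(Q_s + j) \le \phi(Q_s)$, and \eqref{eq:increment} gives
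    \begin{equation} \label{eq:later}
        \Pr[P_j \cap M_{Q_s}] \le p\, \phi(Q_s).
    \end{equation}

    Fix $j \in Q_t$ with $t \ge 2$, and put $r = \lfloor t/2 \rfloor$. Let $N$ count how many of the $r$ earlier blocks $Q_r, \ldots, Q_{2r-1}$ are disjoint from $\xi$. The set $\xi$ meets these blocks independently, each with probability at most $bp \le 1/16$. A union bound over the set of blocks it meets gives $\Pr[N < r/2] \le 2^r 16^{-r/2} = 2^{-r}$. By \eqref{eq:later} and the ordering of the blocks, $\E[N \one_{P_j}] \le r p\, \phi(Q_r)$. Markov's inequality now yields
    $$
        \Inf_j(f) \le \Pr[N < r/2] + \Pr[N \one_{P_j} \ge r/2] \le 2^{-r} + 2p\, \phi(Q_r).
    $$
    Each value of $r$ accounts for at most $2b$ elements $j$, and the influences in $Q_1$ sum to at most $b$. Therefore
    $$
        I_p(f) \le b + 2b \sum_{r=1}^{m} \bigl( 2^{-r} + 2p\, \phi(Q_r) \bigr) \stackrel{\eqref{eq:bounds}}{\le} 3b + 4bp\, I_p(f) \le 3b + \tfrac14 I_p(f),
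    $$
    that is, $I_p(f) \le 4b$.
\end{proof}

The theorem follows by applying the lemma once per round.

\begin{proof}[Proof of Theorem \ref{thm:main}]
    Let $b = b(\cF) \ge 1$ and consider the game with bias $b + 1$. Describe a position by Chooser's set $S$ and the set $U$ of unoffered elements, and let $f : 2^U \to \{0,1\}$ be the increasing function with $f(A) = 1$ exactly when $S \cup A \in \cF$. Call the position \emph{promising} if the polynomial
    $$
        g(p) = \mu_p(f) - 4bp
    $$
    is positive at some point $p_1 \in (0, (16b)^{-1}]$.

    Suppose the position is promising and $S \notin \cF$. Then $g(0) = 0$, so $g$ has a largest zero $p_0$ in $[0, p_1]$, and $g > 0$ on $(p_0, p_1]$. By the mean value theorem, some $p \in (p_0, p_1)$ has $g'(p) > 0$, which by \eqref{eq:russo} means $I_p(f) > 4b$. Lemma \ref{lemma:main} provides a set $Q \subseteq U$ of size $b + 1$ which is good for $f$ and $p$. In particular the game is not over, and Picker offers $Q$. If Chooser keeps $j \in Q$, then the function $\tilde f$ of the new position satisfies
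    $$
        \mu_p(\tilde f) = \E\bigl[ f(\xi) \mid \xi \cap Q = \{j\} \bigr] \ge \mu_p(f) > 4bp,
    $$
    so the new position is promising as well.

    From a promising position, Picker can thus keep the game going for as long as $S \notin \cF$. Since $X$ is finite, $S$ eventually enters $\cF$, and it stays there because $\cF$ is increasing. But Picker has no winning strategy with bias $b(\cF) + 1$, so the initial position is not promising. In other words, $\mu_p(\cF) \le 4bp$ for all $0 < p \le (16b)^{-1}$. At $p = (16b)^{-1}$ this gives $\mu_p(\cF) \le 1/4$, and hence $p_c(\cF) > (16b)^{-1}$.
\end{proof}

\end{document}
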